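# Linear relations among multivariate skew *t* densities and the identifiability of their finite mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite mixtures of multivariate skew $t$ distributions are a standard tool of model-based clustering, yet it has not been known when such a mixture determines its components. We answer this question for the canonical fundamental skew $t$ family, which contains both the restricted and the unrestricted skew $t$. The dimension is arbitrary, and the degrees of freedom may be unknown, unequal or infinite. We prove that all linear relations among these densities follow from a single identity, which reverses the sign of one skewness vector. In particular, a mixture whose components have distinct locations has exactly one shortest representation. For such mixtures we also give a necessary and sufficient condition for the Fisher information to be non-singular.

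*Key-words:* finite mixture, Fisher information, identifiability, Mellin transform, skew normal distribution, skew $t$ distribution.

## 1 Introduction

### 1.1 Motivation and aims

Clusters in multivariate data are often asymmetric and long-tailed, and mixtures of skew $t$ distributions are widely used to describe them. Three forms of component are common. The 'restricted' form, due to Branco & Dey (2001) and Azzalini & Capitanio (2003), was applied to flow cytometry by Pyne *et al.* (2009). The 'unrestricted' form of Sahu, Dey & Branco (2003) was adopted by Lin (2010). Lee & McLachlan (2016) unified the two by using the canonical fundamental skew $t$ (CFUST) distribution of Arellano-Valle & Genton (2005).

Fitted components can be read as clusters only if the mixture density determines them. Yakowitz & Spragins (1968) showed that the finite mixtures of a family are identifiable exactly when its members are linearly independent, and they verified this for the multivariate normal family. Holzmann, Munk & Gneiting (2006) obtained the same conclusion for the symmetric multivariate $t$ with varying degrees of freedom.

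For skewed components the available results are partial. Otiniano, Rathie & Ozelim (2015) studied univariate skew normal and skew $t$ mixtures, and Ho & Nguyen (2019) analysed the singularities of univariate skew normal mixtures. Jain *et al.* (2019) treated multivariate skew normal laws, including the canonical fundamental form, for a single component and for two components of which one is known. Oh & McLachlan (2026) considered a known normal component mixed with one univariate scale mixture of skew normals. Wang *et al.* (2024) discussed the invariance of a single unified skew $t$ law under permutation of its latent variables. We know of no result covering multivariate skew $t$ mixtures with all parameters unknown.

The criterion of Yakowitz & Spragins cannot hold as it stands, because two components with opposite skewness average to a symmetric $t$. The real problem is whether there are other relations, possibly linking different locations, scales or degrees of freedom. The purpose of this paper is to prove that there are none.

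Section 2 develops the analytic tools in one dimension. Section 3 contains the main result, Proposition 5, which describes all linear relations among CFUST densities. Section 4 derives identifiability of mixtures, and Section 5 deals with the Fisher information.

### 1.2 Some preliminaries

**The CFUST distribution.** Let $\xi\in\mathbb R^d$, let $\Sigma$ be a positive definite $d\times d$ matrix, let $\Delta=(\delta_1,\dots,\delta_q)$ be a $d\times q$ matrix with $q\ge0$, and let $\nu\in(0,\infty]$. Take independent variables $Z\sim N_d(0,\Sigma)$, $U_1,\dots,U_q\sim N(0,1)$ and $W\sim\chi^2_\nu/\nu$, with $W=1$ if $\nu=\infty$. We write $f(\xi,\Sigma,\Delta,\nu)$ for the density of
$$
Y=\xi+W^{-1/2}\Big(Z+\sum_{j=1}^q\delta_j|U_j|\Big). \tag{1}
$$
The restricted skew $t$ corresponds to $q=1$, and the unrestricted one to $q=d$ with $\Delta$ diagonal. The skew normal versions have $\nu=\infty$.

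Permuting the columns of $\Delta$, or inserting zero columns, leaves the law unchanged. Parameter values related in this way are called *equivalent*. Put $\Omega=\Sigma+\Delta\Delta^\top$. The triple $(\xi,\Omega,\nu)$ will be called the *core* of the distribution.

Attaching a fair random sign to $|U_j|$ produces a standard normal variable. Therefore
$$
f(\xi,\Sigma,(\Delta,\delta),\nu)+f(\xi,\Sigma,(\Delta,-\delta),\nu)=2f(\xi,\Sigma+\delta\delta^\top,\Delta,\nu). \tag{2}
$$
All three terms have the same core. For the restricted skew $t$, (2) follows from the representation of Azzalini & Capitanio (2003), in which the density is a symmetric $t$ density multiplied by one plus an odd function.

We shall use the same separation into even and odd parts for characteristic functions. Define the odd entire function
$$
\tau(s)=i\,b\int_0^s e^{u^2/2}\,du,\qquad b=(2/\pi)^{1/2}.
$$
Then $\mathbb E\,e^{is|U_1|}=e^{-s^2/2}\{1+\tau(s)\}$, so that
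$$
\mathbb E\,e^{it^\top Y}=e^{it^\top\xi}\;\mathbb E\Big[e^{-t^\top\Omega t/(2W)}\prod_{j=1}^q\big\{1+\tau(W^{-1/2}\delta_j^\top t)\big\}\Big]. \tag{3}
$$

**Two classical results.** The first is a uniqueness theorem. Let $F$ be holomorphic near the half-plane $\operatorname{Re}s\ge1$, with $|F(s)|\le C|s|^N$ on it. Then $F\equiv0$ under any one of the following conditions:

- (U1) $F(1-iy)=O(e^{-\varepsilon y})$ as $y\to+\infty$, for some $\varepsilon>0$;
- (U2) $F$ vanishes on an infinite increasing arithmetic progression of real numbers;
- (U3) $F(x)=O(e^{-cx})$ as $x\to+\infty$, for every $c>0$.

To see this, divide by $s^N$ to obtain a bounded function. If it is not zero, (U1) contradicts convergence of its logarithmic integral and (U2) contradicts the Blaschke condition (Garnett, 1981, Chapter II). Under (U3), the Phragmén–Lindelöf theorem (Titchmarsh, 1939, §5.6) shows that $e^{c(s-1)}F(s)/s^N$ is bounded in each of the two quadrants of the half-plane. It is then bounded by $C$, and we let $c\to\infty$.

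The second is a theorem of Ostrowski (1946); see also Kolchin (1968). Let $\mathcal K$ be a field of meromorphic functions on $\mathbb C$ which contains the constants and is closed under differentiation. If entire functions $y_1,\dots,y_m$ have derivatives in $\mathcal K$ and are algebraically dependent over $\mathcal K$, then $\sum c_jy_j\in\mathcal K$ for some constants $c_j$, not all zero.

## 2 A class of scalar functions and its scale mixtures

### 2.1 Definition and basic properties

A *basic function of degree $k$* is a function
$$
g(s)=s^k\,e^{-vs^2/2}\prod_{j=1}^q\tau(a_js),\qquad a_j>0,\quad v>\sum_j a_j^2, \tag{4}
$$
where $k,q\ge0$ are integers and the $a_j$ need not be distinct. Let $\mathcal G$ be the complex linear span of the basic functions, and $\mathcal G_0$ the span of those of degree 0.

Each basic function is even or odd. Hence both spaces contain the even and odd parts of their members. They are also closed under the substitution $s\mapsto cs$ for real $c\ne0$.

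**Lemma 1.** *The functions $e^{i\xi s}g(s)$, with $\xi\in\mathbb R$ and $g$ as in (4), are linearly independent when indexed by $\xi$, $k$, $v$ and the multiset $\{a_1,\dots,a_q\}$.*

*Proof.* See Appendix A.

Put $D=\frac12s\,\frac{d}{ds}$. Differentiating the factor $\tau(a_js)$ removes it and lowers $v$ by $a_j^2$, which preserves the inequality in (4). Thus $D$ maps $\mathcal G$ into itself, and for $g$ as in (4),
$$
-Dg=\tfrac12v\,s^2g+\text{a combination of basic functions of degree at most }k+1. \tag{5}
$$

Since $\tau(as)=iba\,s\int_0^1e^{a^2u^2s^2/2}du$, the function (4) is a constant multiple of
$$
s^{m}\int_{[0,1]^q}e^{-\beta(u)s^2}\,du,\qquad m=k+q,\quad \beta(u)=\tfrac12\Big(v-\sum_ja_j^2u_j^2\Big). \tag{6}
$$
Here $\beta$ takes values in a compact subset of $(0,\infty)$. Consequently every $g\in\mathcal G$ satisfies, for some positive $C$, $N$ and $c$,
$$
|g(s)|\le C(1+|s|^2)^Ne^{-c\operatorname{Re}(s^2)}\qquad\text{whenever }\operatorname{Re}(s^2)\ge0. \tag{7}
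$$

For $g\in\mathcal G$, $\lambda>0$ and $l\in\{0,1\}$, define
$$
T_{\lambda,l}\,g(s)=\int_0^\infty g(sw^{-1/2})\,w^{\lambda-1}(\log w)^l\,e^{-w}\,dw,\qquad s\in\mathbb R.
$$
The case $l=1$ is needed only in Section 5. We write the Mellin transform as
$$
Mg(z)=\int_0^\infty s^{2z-1}g(s)\,ds,\qquad \operatorname{Re}z>0.
$$
Fubini's theorem and integration by parts give
$$
M(T_{\lambda,l}\,g)(z)=\Gamma^{(l)}(z+\lambda)\,Mg(z),\qquad M(-Dg)(z)=z\,Mg(z). \tag{8}
$$

**Lemma 2.** *Let $g\in\mathcal G$.*

*(a) The restriction of $T_{\lambda,l}\,g$ to $s>0$ extends holomorphically to $\operatorname{Re}s>0$, and the extension is polynomially bounded on $\operatorname{Re}s\ge1$.*

*(b) If $g(-s)=(-1)^pg(s)$ with $p\in\{0,1\}$, then $Mg(z)=\Gamma(z+p/2)A(z)$, where $A$ is entire and, for some $C$ and $N$,*
$$
|A(z)|\le C(1+|z|)^Ne^{C|\operatorname{Re}z|}. \tag{9}
$$

*Proof.* (a) For $s>0$, the substitution $w=sy$ gives
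$$
T_{\lambda,l}\,g(s)=s^\lambda\int_0^\infty g\big((s/y)^{1/2}\big)\,y^{\lambda-1}(\log s+\log y)^l\,e^{-sy}\,dy .
$$
For $\operatorname{Re}s>0$, use principal branches. By (7), the integrand is bounded in modulus by
$$
C(1+|s|)^N(1+1/y)^N\,y^{\lambda-1}\,(|\log s|+|\log y|)^l\,e^{-(y+c/y)\operatorname{Re}s}.
$$
This bound proves both assertions.

(b) The Mellin transform of (6) is
$$
\tfrac12\,\Gamma(z+m/2)\int_{[0,1]^q}\beta(u)^{-z-m/2}\,du .
$$
The integral is entire and is $O(e^{C|\operatorname{Re}z|})$. Only terms with $m\equiv p\pmod 2$ occur in $g$, and for these $\Gamma(z+m/2)/\Gamma(z+p/2)$ is a polynomial. QED

### 2.2 Separation of locations

**Proposition 3.** *For each $\xi$ in a finite subset of $\mathbb R$, let $g_\xi\in\mathcal G$, and let $\Psi_\xi$ be a finite sum of functions $T_{\lambda,l}\,g$ with $g\in\mathcal G$. If*
$$
\sum_\xi e^{i\xi s}\{g_\xi(s)+\Psi_\xi(s)\}=0\qquad\text{for all }s\in\mathbb R,
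$$
*then all the $g_\xi$ and all the $\Psi_\xi$ vanish identically.*

*Proof.* Extend each $\Psi_\xi$ from $s>0$ by Lemma 2(a), and put $F(s)=\sum e^{i\xi s}\Psi_\xi(s)$. With $K=\max|\xi|$, we have
$$
|F(s)|\le C|s|^Ne^{K|\operatorname{Im}s|}\qquad(\operatorname{Re}s\ge1).
$$
By the hypothesis and (7), $F(x)=O(e^{-cx^2})$ as $x\to+\infty$, for some $c>0$.

Choose $L>2K/\pi$ and set $F_1(s)=F(s)\exp(Ls\log s)$. For $s=1+iy$,
$$
\operatorname{Re}(s\log s)=\log|s|-y\arctan y\le\log|s|-\tfrac12\pi|y|+1 .
$$
Thus $F_1$ is bounded on the line $\operatorname{Re}s=1$. On the half-line $[1,\infty)$ it decays faster than every exponential. In the two quadrants between these lines it is $O(\exp|s|^{3/2})$, so it is bounded there by the Phragmén–Lindelöf theorem. Now (U3) gives $F\equiv0$. Hence $\sum e^{i\xi s}g_\xi(s)\equiv0$, and all the $g_\xi$ vanish by Lemma 1.

Suppose that some extension $\Psi_\xi$ is not identically zero, and take the largest such $\xi$. Since $|e^{i\xi(1-iy)}|=e^{\xi y}$, the identity $F\equiv0$ implies
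$$
|\Psi_\xi(1-iy)|\le\sum_{\xi'<\xi}e^{-(\xi-\xi')y}\,|\Psi_{\xi'}(1-iy)|=O(e^{-\varepsilon y}).
$$
By (U1), $\Psi_\xi\equiv0$, a contradiction. So all the $\Psi_\xi$ vanish for $s>0$. Replacing $s$ by $-s$ gives the conclusion for $s<0$, and continuity gives it at $s=0$. QED

### 2.3 Separation of degrees of freedom

**Proposition 4.**

*(a) Suppose that $\sum_\lambda T_{\lambda,0}\,g_\lambda=0$ on $\mathbb R$, where the sum runs over finitely many distinct $\lambda>0$ and $g_\lambda\in\mathcal G_0$. Then every $g_\lambda$ is zero.*

*(b) Suppose that $T_{\lambda,1}\,g_1+T_{\lambda,0}\,g_2+T_{\lambda+1/2,0}\,g_3=0$ on $\mathbb R$, with $g_1,g_2,g_3\in\mathcal G$. Then $g_1=g_2=g_3=0$.*

*Proof.* The operators $T_{\lambda,l}$ preserve parity, so the even and odd parts satisfy the hypothesis separately. We may therefore assume that all the functions $g$ have the same parity $p$. Let $A$, with the corresponding subscript, denote the entire function of Lemma 2(b).

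We use the following observation. If an entire function $B$ satisfies (9) and vanishes at $-\lambda,-\lambda-1,\dots$, then $B\equiv0$. This is (U2) applied to $e^{-Cs}B(-s)$.

(a) By (8) and analytic continuation, $\sum_\lambda\Gamma(z+\lambda)A_\lambda(z)=0$. Write $\lambda=\mu+k$ with $\mu\in(0,1]$ and $k$ a non-negative integer, and let $(x)_k=x(x+1)\cdots(x+k-1)$. Then
$$
\sum_\mu\Gamma(z+\mu)B_\mu(z)=0,\qquad B_\mu(z)=\sum_k(z+\mu)_k\,A_{\mu+k}(z).
$$
For different $\mu$, the functions $\Gamma(z+\mu)$ have disjoint sets of poles. Hence $B_\mu$ vanishes at $-\mu,-\mu-1,\dots$, and so $B_\mu\equiv0$. By (8) and injectivity of the Mellin transform,
$$
\sum_k(\mu-D)_k\;g_{\mu+k}=0. \tag{10}
$$

Suppose that some $g_{\mu+k}$ is not zero, and let $K$ be the largest such $k$. Write $g_{\mu+K}=\sum_rc_rh_r$, where the $h_r$ are distinct basic functions of degree 0 with exponents $v_r>0$. By (5), the part of (10) of degree $2K$ is
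$$
\sum_rc_r\,(v_r/2)^K\,s^{2K}h_r(s),
$$
and all the other terms have lower degree. Lemma 1 forces $c_r=0$ for every $r$, a contradiction.

(b) Now (8) gives
$$
\Gamma'(z+\lambda)A_1(z)+\Gamma(z+\lambda)A_2(z)+\Gamma(z+\lambda+\tfrac12)A_3(z)=0 .
$$
At $-\lambda,-\lambda-1,\dots$, the function $\Gamma'(z+\lambda)$ has double poles, while the other two terms have at most simple poles. So $A_1$ vanishes at these points, and $A_1\equiv0$. The simple poles at the same points then give $A_2\equiv0$, and finally $A_3\equiv0$. QED

## 3 Linear relations among skew *t* densities

Introduce a symbol $x_\delta$ for each $\delta\in\mathbb R^d$, subject to
$$
x_{-\delta}=-x_\delta,\qquad x_0=0 .
$$
Call $H\subset\mathbb R^d\setminus\{0\}$ a *half-set* if it contains exactly one member of each pair $\{\delta,-\delta\}$ with $\delta\neq0$. For any half-set $H$, the symbols generate the ordinary polynomial ring in the indeterminates $x_\delta$, $\delta\in H$. To a skewness matrix we attach the polynomial
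$$
P_\Delta=\prod_{j=1}^q(1+x_{\delta_j}).
$$
Its constant term is 1. By unique factorization, it determines the non-zero columns of $\Delta$ up to order.

**Proposition 5.** *Let $f_1,\dots,f_n$ be CFUST densities on $\mathbb R^d$, with cores $\kappa_1,\dots,\kappa_n$ and skewness matrices $\Delta_1,\dots,\Delta_n$ having any numbers of columns. For real $c_1,\dots,c_n$, the relation $\sum_rc_rf_r=0$ holds if and only if*
$$
P^\kappa:=\sum_{r:\,\kappa_r=\kappa}c_rP_{\Delta_r}=0\qquad\text{for every core }\kappa .
$$

*Proof.* Fix $t\in\mathbb R^d$. For a core $\kappa=(\xi,\Omega,\nu)$, let $G_\kappa(s)$ be the function obtained from
$$
e^{-(t^\top\Omega t)s^2/2}\,P^\kappa
$$
by the substitution $x_\delta=\tau(s\,\delta^\top t)$. The substitution is consistent because $\tau$ is odd. By (3), the Fourier transform of $\sum c_rf_r$ at the point $st$ equals
$$
\sum_{\kappa=(\xi,\Omega,\nu)}e^{i(\xi^\top t)s}\;\mathbb E\,G_\kappa(sW_\nu^{-1/2}), \tag{11}
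$$
where $W_\nu$ is the variable $W$ of (1). This proves sufficiency.

For necessity, we project on a generic direction, as in Yakowitz & Spragins (1968) and Holzmann *et al.* (2006). Fix a half-set $H$. Let $H_0$ be the finite set of $\delta\in H$ such that $\delta$ or $-\delta$ is a column of some $\Delta_r$. Choose $t$ so that:

- distinct locations $\xi$ give distinct values of $\xi^\top t$;
- distinct matrices $\Omega$ give distinct values of $t^\top\Omega t$;
- the numbers $|\delta^\top t|$, $\delta\in H_0$, are positive and distinct.

These requirements exclude only the zero sets of finitely many non-zero polynomials in $t$.

Every monomial in $P^\kappa$ comes from a subset of the columns of some $\Delta_r$ with $\kappa_r=\kappa$, and $t^\top\Delta_r\Delta_r^\top t<t^\top\Omega t$. Hence $G_\kappa\in\mathcal G_0$. For finite $\nu$ and $\lambda=\nu/2$,
$$
\mathbb E\,G_\kappa(sW_\nu^{-1/2})=\frac{1}{\Gamma(\lambda)}\;T_{\lambda,0}\big[G_\kappa(\lambda^{1/2}\,\cdot\,)\big](s).
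$$

Suppose that (11) vanishes. Propositions 3 and 4(a) give
$$
\sum_\Omega G_{(\xi,\Omega,\nu)}=0
$$
for each $\xi$ and each $\nu\in(0,\infty]$. By the choice of $t$, distinct pairs formed by a matrix $\Omega$ and a monomial in $(x_\delta)_{\delta\in H_0}$ yield, up to sign, basic functions with distinct indices. By Lemma 1, every coefficient of every $P^\kappa$ is zero. QED

**Proposition 6.** *Let $H$ be a half-set. The CFUST densities whose skewness columns all lie in $H$, taken once for each equivalence class of parameters, form a basis of the linear span of all CFUST densities. Every linear relation among CFUST densities is a linear combination of relations (2), once equivalent parameters are identified.*

*Proof.* If the columns lie in $H$, then $P_\Delta$ is a monomial in the algebraically independent elements $1+x_\delta$, $\delta\in H$. For a fixed core, inequivalent parameters give different monomials, since $\Sigma=\Omega-\Delta\Delta^\top$. Linear independence follows from Proposition 5.

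Identity (2) expresses a density having a non-zero column outside $H$ through two densities with fewer such columns. By repeating this step, any linear combination is reduced to a combination of the independent densities just described. If the original combination is zero, all the resulting coefficients are zero. QED

## 4 Identifiability of finite mixtures

A *representation* of a density $f$ is an expression
$$
f=\sum_{r=1}^n\pi_r\,f(\xi_r,\Sigma_r,\Delta_r,\nu_r), \tag{12}
$$
with positive weights and pairwise inequivalent component parameters. Two representations are regarded as the same if they agree up to labelling and equivalence.

By Proposition 6, a density has at most one representation with all skewness columns in a prescribed half-set. The next result needs no restriction on signs.

**Proposition 7.** *Let $f$ be given by (12).*

*(a) The cores which occur, and the total weight of each, are the same in all representations of $f$.*

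*(b) Suppose that the $n$ cores are distinct, as happens when the locations are distinct. Then every other representation of $f$ has more than $n$ components.*

*(c) Suppose that the cores are distinct and that every $\Delta_r$ has $q$ columns. Then (12) is the only representation with at most $q$ columns per component, whatever the number of components, if and only if no $\Delta_r$ has a zero column.*

*Proof.* Apply Proposition 5 to the difference of two representations. Comparison of the constant terms gives (a).

Under the assumption of (b), any representation needs at least one component for each of the $n$ cores. If it has exactly $n$ components, the weights agree by (a), and then the polynomials $P_\Delta$ agree by Proposition 5. This determines the non-zero columns of each $\Delta_r$, and hence also $\Sigma_r=\Omega_r-\Delta_r\Delta_r^\top$.

For (c), suppose first that some component has a zero column. Take $\delta\ne0$ so small that $\Sigma_r-\delta\delta^\top$ is positive definite. Then (2) splits this component into two, each with at most $q$ non-zero columns.

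Conversely, suppose that no column is zero, and fix a component with skewness matrix $\Delta$. A competing representation gives
$$
P_\Delta=\sum_l\rho_lP_{\Delta'_l},\qquad \rho_l>0,\quad\sum_l\rho_l=1 .
$$
The left side has a single term of degree $q$, namely $\pm\prod_{\delta\in H}x_\delta^{m_\delta}$. Each $P_{\Delta'_l}$ has at most one term of degree $q$, with coefficient $\pm1$. Hence each of them contains this same monomial. It follows that $P_\Delta$ and all the $P_{\Delta_l'}$ have the form
$$
\prod_{\delta\in H}(1+x_\delta)^{k_\delta}(1-x_\delta)^{m_\delta-k_\delta},\qquad0\le k_\delta\le m_\delta .
$$
After division by $\prod(1-x_\delta)^{m_\delta}$, these become monomials in the algebraically independent ratios $(1+x_\delta)/(1-x_\delta)$. So distinct products of this form are linearly independent, and $P_{\Delta'_l}=P_\Delta$ for all $l$. QED

*Example 1: the restricted skew $t$.* For $q=1$ there is a complete criterion, which allows cores to coincide. A mixture of restricted skew $t$ or skew normal densities has a unique representation in that family if and only if

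1. no component has $\delta=0$, and
2. no two components have the same core and opposite vectors $\delta$.

Necessity follows from (2). For sufficiency, fix a core and let $\pi_r,\delta_r$ describe the components with that core. Let $\rho(\delta)$ be the weight which another representation gives to this core and the skewness vector $\delta$. Comparing linear terms in Proposition 5, we get $\rho(\delta_r)-\rho(-\delta_r)=\pi_r$, so $\rho(\delta_r)\ge\pi_r$. Since the total weights are equal, the two representations coincide.

*Example 2: the unrestricted skew $t$.* If $\Delta$ is diagonal, each non-zero column identifies its own position, so no ambiguity of order remains. By Proposition 7(b), an $n$-component mixture with distinct cores determines all its parameters, up to labelling, among mixtures with at most $n$ components. If no diagonal entry of any $\Delta_r$ is zero, Proposition 7(c) removes the bound on the number of components.

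## 5 Statistical aspects

### 5.1 Fisher information

The information matrix of the skew normal family is singular at zero skewness, whereas that of the restricted skew $t$ is not; see Ley & Paindaveine (2010) and Hallin & Ley (2012). The results of Section 2 decide the question at every parameter value of a CFUST distribution, and for all mixtures with distinct locations.

Consider (12) with $n$ and the numbers of columns fixed. The free parameters are the weights, subject to $\sum\pi_r=1$, all the $\xi_r$, $\Sigma_r$ and $\Delta_r$, and all the finite $\nu_r$. In a skew normal component, $\nu_r=\infty$ is held fixed.

**Proposition 8.** *Suppose that $\xi_1,\dots,\xi_n$ are distinct. The Fisher information of (12) is finite. It is non-singular if and only if the columns of each $\Delta_r$ are pairwise distinct and, in each component with $\nu_r=\infty$, no column is zero.*

*Proof.* Appendix B shows that the information is finite. It also shows that its null vectors are exactly the directions in which the derivative of the characteristic function vanishes identically. We mark the coordinates of a direction by dots.

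Use $\Omega$ in place of $\Sigma$ as a coordinate. For finite $\nu$, put $\lambda=\nu/2$ and rename $\lambda\Omega$ and $\lambda^{1/2}\Delta$ as $\Omega$ and $\Delta$. These changes are smooth and invertible, and they preserve the conditions on the columns.

For one component and a vector $t$, write $v=t^\top\Omega t$, $a_j=\delta_j^\top t$ and
$$
G(s)=e^{-vs^2/2}\prod_j\{1+\tau(a_js)\}.
$$
The derivative of $G$ in the given direction is
$$
\dot G(s)=-\tfrac12(t^\top\dot\Omega t)\,s^2G(s)+ib\,s\sum_j(\dot\delta_j^\top t)\,e^{-(v-a_j^2)s^2/2}\prod_{m\ne j}\{1+\tau(a_ms)\}, \tag{13}
$$
which belongs to $\mathcal G$.

For finite $\nu$, the component contributes $\pi e^{i(\xi^\top t)s}\,T_{\lambda,0}G(s)/\Gamma(\lambda)$ to the characteristic function at $st$, where $\pi$ is its weight. Since $s\,T_{\lambda,0}G=T_{\lambda+1/2,0}(sG)$, the derivative of this contribution is
$$
\frac{\pi e^{i(\xi^\top t)s}}{\Gamma(\lambda)}\Big\{\dot\lambda\,T_{\lambda,1}G+T_{\lambda,0}(\gamma G+\dot G)+i(\dot\xi^\top t)\,T_{\lambda+1/2,0}(sG)\Big\}, \tag{14}
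$$
where $\gamma=\dot\pi/\pi-\dot\lambda\,\Gamma'(\lambda)/\Gamma(\lambda)$. For $\nu=\infty$ the derivative is
$$
\pi e^{i(\xi^\top t)s}\big\{\gamma G+\dot G+i(\dot\xi^\top t)\,sG\big\},\qquad\gamma=\dot\pi/\pi . \tag{15}
$$

If $\delta_j=\delta_m$ with $j\ne m$, take $\dot\delta_j=-\dot\delta_m\neq0$. If $\nu=\infty$ and $\delta_j=0$, take $\dot\xi=-b\,\dot\delta_j\neq0$. With all the other coordinates equal to zero, either choice gives a null vector. This proves necessity.

Now assume the stated conditions, and suppose that the sum of the terms (14) and (15) vanishes. For almost every $t$ the following hold: the numbers $\xi_r^\top t$ are distinct; within each component the $a_j$ are distinct; and $a_j=0$ only when $\delta_j=0$. Fix such a $t$. By Proposition 3, each component's term vanishes separately.

If $\nu$ is finite, Proposition 4(b) gives $\dot\lambda=0$, $\dot\xi^\top t=0$ and $\gamma G+\dot G=0$. So for every component, finite $\nu$ or not,
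$$
\gamma G+\dot G+i(\dot\xi^\top t)\,sG=0,\qquad \gamma=\dot\pi/\pi .
$$
By Lemma 1, the terms of degree 0 and of degree 2 vanish separately. Thus $\dot\pi=0$ and $t^\top\dot\Omega t=0$.

Lemma 1 also separates the terms of degree 1 according to their exponential factors. When $\nu=\infty$, all the $a_j$ are non-zero, so the factor $e^{-vs^2/2}$ occurs only in $sG$. Hence $\dot\xi^\top t=0$ in this case too.

In the sum in (13), a given value of $a_j^2$ is shared by at most two indices. If it belongs to a single index $j$, then $\dot\delta_j^\top t=0$. If it belongs to $j$ and $m$, then $a_m=-a_j\ne0$, and cancellation of the common factors leaves
$$
(\dot\delta_j^\top t)\{1-\tau(a_js)\}+(\dot\delta_m^\top t)\{1+\tau(a_js)\}=0 .
$$
Both coefficients are therefore zero. As these conclusions hold for almost every $t$, the direction is zero. QED

In particular, a mixture of restricted skew $t$ distributions with distinct locations and finite degrees of freedom always has non-singular information, even if some components are symmetric.

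*Example 3: equal locations.* Distinct cores would not suffice in Proposition 8. By (8),
$$
T_{\lambda+1,0}G=\lambda\,T_{\lambda,0}G-T_{\lambda,0}(DG),
$$
and $DG$ is the derivative of $G$ under a change of scale. Consider two components with
$$
\xi_2=\xi_1,\qquad\nu_2=\nu_1+2,\qquad\nu_2\Sigma_2=\nu_1\Sigma_1,\qquad\nu_2^{1/2}\Delta_2=\nu_1^{1/2}\Delta_1 .
$$
The difference of their densities is a multiple of the scale derivative of the first density. Their mixture has a unique shortest representation, by Proposition 7(b), but its information is singular.

### 5.2 Stability of the parameters

Identifiability and non-singularity together allow parameter errors to be bounded by density errors. The compactness argument is standard; compare Ho & Nguyen (2016).

**Proposition 9.** *Consider mixtures $f_\vartheta$ with $n$ components, $q$ columns per component and finite degrees of freedom. Let $\vartheta_0$ have distinct locations, and pairwise distinct columns within each component. Let $O$ be the finite set obtained from $\vartheta_0$ by permuting components and columns. For every compact subset $\Theta$ of the parameter space, there is a constant $C$ such that*
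$$
\operatorname{dist}(\vartheta,O)\le C\int|f_\vartheta-f_{\vartheta_0}|,\qquad\vartheta\in\Theta .
$$

*Proof.* By Proposition 8, at each point of $O$ the partial derivatives of the characteristic function are linearly independent over $\mathbb R$ as functions of $t$. They remain so on a suitable finite set of values of $t$. Differences of characteristic functions are bounded by the $L^1$ distance, so a first-order expansion proves the inequality near $O$.

On the rest of $\Theta$, the $L^1$ distance is positive by Proposition 7(b) and continuous by Scheffé's lemma. It is therefore bounded away from zero outside any neighbourhood of $O$. QED

## 6 Discussion

Sign reversal of a skewness vector accounts for every linear relation among CFUST densities. It acts only within a common core, so it never links components with different locations, different matrices $\Omega$ or different degrees of freedom. For a given number of components, the parameters are therefore identified up to the obvious permutations whenever the cores are distinct. They have non-singular information outside an explicit set of measure zero. At such regular points, Proposition 9 turns any $L^1$ rate for a fitted mixture with parameters in $\Theta$ into the same rate for the parameters.

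Two questions are not settled here. We have not classified the singularities of the information when locations coincide; Example 3 shows that new ones appear. Nor have we treated unified skew $t$ laws with correlated latent variables or non-zero truncation points, whose characteristic functions do not have the form (3).

## Appendix

### A Proof of Lemma 1

Substitute $s=-ix$. Then $e^{i\xi s-vs^2/2}=e^{\xi x+vx^2/2}$ and $\tau(as)=2\Phi(ax)-1$, where $\Phi$ is the standard normal distribution function.

The functions $x^ke^{\xi x+vx^2/2}$, with integer $k\ge0$ and real $\xi$ and $v$, have distinct orders of growth as $x\to+\infty$. So they are linearly independent. Their span is a ring of entire functions closed under differentiation; let $\mathcal K$ be its field of fractions.

It is enough to prove that the functions $y_j(x)=1-\Phi(a_jx)$, for distinct positive $a_j$, are algebraically independent over $\mathcal K$. Their derivatives belong to $\mathcal K$. If they were dependent, Ostrowski's theorem would give $R=\sum c_jy_j\in\mathcal K$, with constants not all zero.

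Let $a$ be the smallest $a_j$ with $c_j\ne0$, and let $m=(1-\Phi)/\Phi'$ be Mills' ratio. Then, as $x\to+\infty$,
$$
R(x)=c\,e^{-a^2x^2/2}\,m(ax)\,\{1+O(e^{-x})\},\qquad c\ne0 .
$$
On the other hand, isolate the dominant exponential in the numerator and in the denominator of a non-zero element of $\mathcal K$. This shows that
$$
R(x)=r(x)\,e^{\xi x+vx^2/2}\,\{1+O(e^{-\varepsilon x})\}
$$
for some non-zero rational function $r$ and some $\varepsilon>0$.

Since $m(ax)\sim1/(ax)$, comparison gives $v=-a^2$ and $\xi=0$. Hence $m(ax)-r(x)/c$ decays faster than every power of $x$. The Laurent series of $r/c$ at infinity must then equal the asymptotic series of $m(ax)$, which is
$$
\sum_{k\ge0}(-1)^k\,(2k-1)!!\,(ax)^{-2k-1}.
$$
The former converges for large $x$, while the latter diverges for every $x$. This contradiction proves the lemma. QED

### B Differentiability and finiteness of the information

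Consider a component with finite $\nu$, rescaled as in the proof of Proposition 8, so that $W$ has the Gamma distribution with shape $\lambda$ and unit scale. The joint density of $W$, $(|U_1|,\dots,|U_q|)$ and $Y$ is a numerical constant times
$$
\frac{w^{\lambda-1+d/2}\,e^{-w}}{\Gamma(\lambda)\,|\Sigma|^{1/2}}\;\exp\big(-\tfrac12|u|^2-\tfrac12z^\top\Sigma^{-1}z\big),\qquad z=w^{1/2}(y-\xi)-\Delta u,
$$
on a set which does not depend on the parameters. Its score $S$ is a polynomial in $w^{1/2}$, $\log w$, $u$ and $z$, with coefficients continuous in the parameters. Thus $\mathbb E|S|^2$ is finite and locally bounded.

A polynomial in $z$ times $\exp(-\frac12z^\top\Sigma^{-1}z)$ is bounded. So the parameter derivatives of the joint density are dominated, locally uniformly in the parameters, by an integrable function of $(w,u)$. We may differentiate under the integral sign, and the score of $Y$ is $\mathbb E(S\mid Y)$. It has finite second moment.

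The Fourier transform of the derivative of the density of $Y$ is $\mathbb E(e^{it^\top Y}S)$, which is continuous in the parameters. By Fubini's theorem, its integral along a parameter segment is the increment of the characteristic function. Hence it is the derivative of the characteristic function.

For $\nu=\infty$, omit $W$. For a mixture, include the component label among the latent variables. Since the mixture density is positive, a direction is a null vector of the information exactly when the derivative of the density in that direction vanishes almost everywhere. By Fourier uniqueness, this happens exactly when the derivative of the characteristic function vanishes identically.
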